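\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\TLJ}{\mathsf{TLJ}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\one}{\mathbf 1}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
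\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Gabriel's theorem for Coxeter quivers]{Quadratic forms and Gabriel's theorem for Coxeter quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heng extended Gabriel's theorem to Coxeter quivers, whose representations take values in Temperley--Lieb--Jones fusion categories.
We give a short proof of both parts of his theorem: the classification of the finite-type Coxeter quivers, and the description of their indecomposables by roots over a fusion ring.
The proof compares an integral quadratic form with the real form of the Coxeter graph by means of the regular element of the fusion ring.
It uses no unfolding, no reflection functors and no case analysis, and it does not assume the classical theorem.
\end{abstract}

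\maketitle

\section*{Introduction}
The link between quivers and root systems goes back to the following result.

\begin{theorem*}[Gabriel \cite{Gab}]
A quiver has finitely many indecomposable representations up to isomorphism exactly when each component of its underlying graph is of type $A$, $D$ or $E$.
The dimension vector then matches the indecomposables with the positive roots.
\end{theorem*}

Dlab and Ringel \cite{DR} reached the other crystallographic diagrams using valued quivers.
Heng \cite{Heng} reached all the diagrams of finite Coxeter groups using \emph{Coxeter quivers}, whose arrows are labelled by integers $n\geq 3$.
The labels of a Coxeter quiver $Q$ determine a fusion category $\cC(Q)$, whose objects take the place of vector spaces.
Dimension vectors and roots then have their entries in the fusion ring of $\cC(Q)$, and a root multiplied by the class of a simple object is called an \emph{extended root}.
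The purpose of this paper is to give a simpler proof of the two parts of Heng's theorem.

\begin{thmx}[= Theorem \ref{thm:classification}]\label{thm:A}
A Coxeter quiver is of finite type if and only if its underlying labelled graph is a disjoint union of Coxeter--Dynkin diagrams:
$A_n$, $B_n=C_n$, $D_n$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, $H_3$, $H_4$, $I_2(n)$.
\end{thmx}

\begin{thmx}[= Theorem \ref{thm:roots}]\label{thm:B}
For a Coxeter quiver $Q$ as in Theorem \ref{thm:A}, the dimension vector is a bijection from the isomorphism classes of indecomposable representations to the positive extended roots.
Each indecomposable is isomorphic to $V'\otimes A$, where $A\in\cC(Q)$ is simple and $V'$ is an indecomposable whose dimension vector is a positive root.
\end{thmx}

In \cite{Heng}, Theorem \ref{thm:A} is deduced from Gabriel's theorem by unfolding $Q$ to a classical quiver.
One direction goes through a table of unfoldings.
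The other needs a case analysis of parallel arrows and the embeddings of Coxeter groups of Lusztig \cite{Lus} and Crisp \cite{Cri}.
Theorem \ref{thm:B} has a separate proof, which constructs reflection and Coxeter functors and invokes Dyer's theory of root systems over rings \cite{Dyer}.
The only other proof that we know of is that of Elias and Heng \cite{EH}, who treat arbitrary fusion categories.
Their classification also passes through unfolding and Gabriel's theorem, and adds a detailed study of reflection functors in rank two.

We use none of these tools.
Instead we work with one integral quadratic form $q$, the Tits form of $Q$.
Two short arguments of Tits and Ringel show that $Q$ is of finite type exactly when $q$ is positive definite, and that the indecomposables then correspond to the positive solutions of $q(x)=1$.
These arguments are classical, and we take them from Crawley-Boevey's lectures \cite[\S\S2--5]{CB}.
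We prove them in full in the present setting, so Gabriel's theorem comes out as the case where all labels are $3$.

Our contribution is the remaining three steps.
They use the Frobenius--Perron dimension $d$ and the regular element $\rho=\sum_A d(A)A$ of the fusion ring.
\begin{itemize}
\item The form $q$ is positive definite exactly when the real form of the Coxeter graph is (Lemma \ref{lem:forms}). This replaces the table, the case analysis and the embeddings of Coxeter groups.
\item Descent on a real height identifies the positive solutions of $q(x)=1$ with the positive extended roots (Lemma \ref{lem:roots}). This replaces the theory of root systems over rings.
\item A triangle inequality, averaged against $\rho$, shows that $V'\otimes A$ is indecomposable (Lemma \ref{lem:average}). This is what allows us to do without reflection functors in the last assertion of Theorem \ref{thm:B}.
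\end{itemize}
The regular element is a standard tool \cite[\S3.3]{EGNO}, and descent on height is standard for root systems.
Frobenius--Perron dimensions already determine the Coxeter labels in \cite{EH}, and Heng and Paris \cite{HP} use them to relate realisations of Coxeter groups over fusion rings to real ones.

Although we do not need it, we also include a brief proof of Heng's unfolding equivalence.

\begin{thmx}[= Theorem \ref{thm:unfold}]\label{thm:C}
The representations of a Coxeter quiver and those of its unfolded classical quiver form equivalent abelian categories.
\end{thmx}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} sets up the definitions.
Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:classification}, \ref{sec:roots} and \ref{sec:unfold} respectively.
Section \ref{sec:further} comments on other fusion categories.

\subsection*{Notation and Convention}
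Quivers are finite and acyclic, as in \cite{Heng}, and categories are $\bbC$-linear.
An arrow $\alpha$ goes from $s\alpha$ to $t\alpha$.
We use the same letter for a simple object and for its class in the Grothendieck group.

Apart from the fusion rules in \S\ref{ss:fusion}, we use three textbook facts.
\begin{enumerate}
\item[(F1)] A Coxeter graph with Coxeter matrix $(m_{ij})$ has positive definite matrix $(-\cos(\pi/m_{ij}))$ if and only if it is a disjoint union of Coxeter--Dynkin diagrams \cite[\S\S2.3--2.7]{Hum}.
\item[(F2)] In an abelian category whose objects have finite length, every object is a finite direct sum of indecomposables, uniquely up to order and isomorphism (Krull--Schmidt). An endomorphism of an indecomposable is invertible or nilpotent (Fitting).
\item[(F3)] An orbit of an algebraic group $G$ on a variety is locally closed, and its dimension is $\dim G$ minus the dimension of a stabiliser (see e.g.\ \cite[\S3]{CB}).
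\end{enumerate}

\section{Preliminaries: fusion categories and Coxeter quivers}\label{sec:prelim}

\subsection{The fusion category of a Coxeter quiver}\label{ss:fusion}
For $n\geq3$, the Temperley--Lieb--Jones category $\TLJ_n$ is a strict fusion category with self-dual simple objects $\one=\Pi_0,\Pi_1,\dots,\Pi_{n-2}$; see \cite[Chapter XII]{Tur} or the summary in \cite[\S1]{Heng}.
The product $\Pi_a\otimes\Pi_b$ is the sum of one copy of $\Pi_c$ for each $c=|a-b|,|a-b|+2,\dots,\min(a+b,2n-4-a-b)$.
Accordingly, the fusion ring is $\bbZ[z]/(\Delta_{n-1})$ with $\Pi_a=\Delta_a$, where $\Delta_0=1$, $\Delta_1=z$ and $\Delta_{a+1}=z\Delta_a-\Delta_{a-1}$.
Setting $z=2\cos(\pi/n)$ gives a ring homomorphism to $\bbR$ with
\begin{equation}\label{eq:sine}
\Pi_a\longmapsto \frac{\sin((a+1)\pi/n)}{\sin(\pi/n)}>0,
\qquad\text{and in particular}\qquad
\Pi_{n-3}\longmapsto 2\cos(\pi/n).
\end{equation}
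Let $\cC_n$ be $\TLJ_n$ if $n$ is even, and the fusion subcategory generated by the $\Pi_a$ with $a$ even if $n$ is odd.

\begin{definition}
A \emph{Coxeter quiver} $Q$ is a quiver $(Q_0,Q_1,s,t)$ with a labelling $v\colon Q_1\to\{3,4,5,\dots\}$.
Its \emph{underlying labelled graph} $\Gamma$ is obtained by forgetting the orientation.
Its fusion category $\cC=\cC(Q)$ is the Deligne product of the $\cC_n$ for $n\in v(Q_1)$.
For an arrow $\alpha$ with label $n$, we write $\Pi_\alpha$ for the simple object $\Pi_{n-3}$ of the factor $\cC_n$, viewed in $\cC$.
\end{definition}

The fusion ring $R=K_0(\cC)$ is the tensor product of the rings $K_0(\cC_n)$.
It is commutative, with basis the set $\Irr(\cC)$ of simple objects.
The maps \eqref{eq:sine} combine to a ring homomorphism $d\colon R\to\bbR$, the \emph{Frobenius--Perron dimension}, such that
\[
d(A)>0\quad\text{for all } A\in\Irr(\cC),\qquad d(\Pi_\alpha)=2\cos(\pi/v(\alpha))\geq 1.
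\]

\subsection{The regular element}
Extend $d$ linearly to $R_\bbR=R\otimes\bbR$, and give $R_\bbR$ the inner product for which $\Irr(\cC)$ is orthonormal.
Thus $\ip{[X]}{[Y]}=\dim\Hom(X,Y)$.
Since all objects are self-dual, we have $\ip{ab}{c}=\ip{b}{ac}$ for $a,b,c\in R_\bbR$.

The \emph{regular element} is $\rho=\sum_{A\in\Irr(\cC)}d(A)A\in R_\bbR$.
It satisfies $\ip{\rho}{b}=d(b)$, so $\ip{a\rho}{b}=\ip{\rho}{ab}=d(a)\ip{\rho}{b}$ for all $a$ and $b$.
Hence
\begin{equation}\label{eq:regular}
a\rho=d(a)\rho\qquad\text{for all }a\in R_\bbR.
\end{equation}

\subsection{Representations and dimension vectors}
\begin{definition}
A \emph{representation} $V$ of $Q$ consists of objects $V_i\in\cC$ for $i\in Q_0$ and morphisms $V_\alpha\colon\Pi_\alpha\otimes V_{s\alpha}\to V_{t\alpha}$ for $\alpha\in Q_1$.
A \emph{morphism} $U\to V$ is a family $f_i\colon U_i\to V_i$ with $f_{t\alpha}U_\alpha=V_\alpha(\id\otimes f_{s\alpha})$ for all $\alpha$.
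We call $Q$ of \emph{finite type} if it has finitely many indecomposable representations up to isomorphism.
\end{definition}

Representations form an abelian category $\rep(Q)$, with kernels and cokernels taken at each vertex.
Its objects have finite length and its Hom spaces are finite dimensional.
For $X\in\cC$, the representation $V\otimes X$ has objects $V_i\otimes X$ and morphisms $V_\alpha\otimes\id_X$.

Let $L=\bigoplus_{i\in Q_0}Re_i$.
The vectors $Ae_i$, with $A\in\Irr(\cC)$ and $i\in Q_0$, form a $\bbZ$-basis of $L$.
A non-zero $x\in L$ is \emph{positive} if its coordinates in this basis are non-negative, and \emph{negative} if $-x$ is positive.
The \emph{dimension vector} of $V$ is $\udim V=\sum_i[V_i]e_i$.
Note that $\udim(V\otimes X)=[X]\udim V$.

\section{Quadratic forms and Gabriel's classification for Coxeter quivers}\label{sec:classification}

\subsection{Two quadratic forms}
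For $x\in L\otimes\bbR$ and $a\in\bbR^{Q_0}$, define
\[
q(x)=\sum_{i}\ip{x_i}{x_i}-\sum_{\alpha}\ip{\Pi_\alpha x_{s\alpha}}{x_{t\alpha}},
\qquad
p(a)=\sum_i a_i^2-\sum_\alpha d(\Pi_\alpha)\,a_{s\alpha}a_{t\alpha}.
\]
The \emph{Tits form} $q$ takes integer values on $L$.
Write $x\in L$ as $x^+-x^-$, where $x^+$ and $x^-$ have non-negative coordinates and disjoint supports in the basis $\{Ae_i\}$.
Then $\ip{x_i^+}{x_i^-}=0$ for all $i$, and the cross terms coming from the arrows are non-negative.
Therefore
\begin{equation}\label{eq:sign}
q(x)\geq q(x^+)+q(x^-).
\end{equation}

\begin{lemma}\label{lem:forms}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\Gamma$ is a disjoint union of Coxeter--Dynkin diagrams;
\item[(ii)] $p$ is positive definite;
\item[(iii)] $q$ is positive definite;
\item[(iv)] $q(x)>0$ for every positive $x\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
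(i)$\Leftrightarrow$(ii).
If two arrows join $i$ and $j$, then $p\leq0$ on the indicator vector of $\{i,j\}$, so both conditions fail.
Otherwise $\Gamma$ is a Coxeter graph and $p$ has matrix $(-\cos(\pi/m_{ij}))$, so (F1) applies.

(iii)$\Rightarrow$(ii).
By \eqref{eq:regular}, we have $q(\sum_i a_i\rho\, e_i)=\|\rho\|^2\,p(a)$.

(ii)$\Rightarrow$(iii).
Fix $\alpha$ and put $N_{ST}=\ip{\Pi_\alpha S}{T}$ for $S,T\in\Irr(\cC)$.
This matrix is symmetric with non-negative entries, and $\sum_T N_{ST}\,d(T)=d(\Pi_\alpha)d(S)$.
For $b,c\in R_\bbR$, the Cauchy--Schwarz inequality (in the form of Schur's test) gives
\[
\ip{\Pi_\alpha b}{c}=\sum_{S,T}N_{ST}\,b_Sc_T
\leq\Big(\sum_{S,T}N_{ST}\frac{d(T)}{d(S)}\,b_S^2\Big)^{1/2}\Big(\sum_{S,T}N_{ST}\frac{d(S)}{d(T)}\,c_T^2\Big)^{1/2}
=d(\Pi_\alpha)\,\|b\|\,\|c\|.
\]
Hence $q(x)\geq p\big((\|x_i\|)_{i\in Q_0}\big)$.

(iii)$\Leftrightarrow$(iv).
By \eqref{eq:sign}, condition (iv) makes $q$ positive on $L\setminus\{0\}$, hence on $(L\otimes\bbQ)\setminus\{0\}$.
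Diagonalising $q$ over $\bbQ$ gives (iii).
The converse is clear.
\end{proof}

\begin{example}
Let $Q$ be a single arrow $1\to2$ with label $5$.
Then $R$ has basis $\one,\Pi$ with $\Pi^2=\one+\Pi$, and $d(\Pi)$ is the golden ratio.
For $x=(b_1+c_1\Pi)e_1+(b_2+c_2\Pi)e_2$ we find
\[
q(x)=b_1^2+c_1^2+b_2^2+c_2^2-b_1c_2-c_1c_2-c_1b_2 .
\]
So $q$ is the form of type $A_4$, while $p$ is the form of type $I_2(5)$.
\end{example}

\subsection{The lemmas of Tits and Ringel}
Both proofs in this subsection are the classical ones; compare \cite[\S\S2, 3 and 5]{CB}.

\begin{lemma}[after Tits]\label{lem:tits}
Let $x\in L$ be positive.
Up to isomorphism there is at most one representation $V$ with $\udim V=x$ and $\dim\End(V)=q(x)$.
If $Q$ is of finite type, then there is one.
\end{lemma}

\begin{proof}
Choose objects $X_i$ with $[X_i]=x_i$.
The group $G=\prod_i\Aut(X_i)$ is a product of general linear groups.
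It acts algebraically on the vector space $E=\bigoplus_\alpha\Hom(\Pi_\alpha\otimes X_{s\alpha},X_{t\alpha})$, and its orbits are the isomorphism classes of representations with dimension vector $x$.
By the definition of $q$, we have $\dim G-\dim E=q(x)$.

The stabiliser of $V\in E$ is $\Aut(V)$, a non-empty open subset of $\End(V)$.
By (F3), the orbit of $V$ has codimension $\dim\End(V)-q(x)$, and it is open exactly when this number is zero.
Since $E$ is irreducible, there is at most one open orbit.
If $Q$ is of finite type, then there are finitely many orbits by (F2), so one of them has codimension zero.
\end{proof}

\begin{lemma}[after Ringel]\label{lem:ringel}
If $q$ is positive definite, then every indecomposable representation $V$ satisfies $\End(V)=\bbC$ and $q(\udim V)=1$.
\end{lemma}

\begin{proof}
For any representations $U$ and $V$, the space $\Hom(U,V)$ is the kernel of
\[
\delta_{U,V}\colon\bigoplus_i\Hom(U_i,V_i)\to\bigoplus_\alpha\Hom(\Pi_\alpha\otimes U_{s\alpha},V_{t\alpha}),
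\qquad
u\mapsto\big(u_{t\alpha}U_\alpha-V_\alpha(\id\otimes u_{s\alpha})\big)_\alpha .
\]
If $\End(V)=\bbC$, then counting dimensions gives $1\leq q(\udim V)=1-\dim\coker\delta_{V,V}$.
In that case $q(\udim V)=1$ and $\delta_{V,V}$ is surjective.
It remains to prove that $\End(V)=\bbC$ for indecomposable $V$, which we do by induction on the length.

Suppose that $\End(V)\neq\bbC$.
Subtracting an eigenvalue from a non-scalar endomorphism gives a non-zero nilpotent one, by (F2).
Choose a non-zero nilpotent endomorphism $f$ whose image $I$ has least length.
The image of $f^2$ is shorter, so $f^2=0$ and $I\subseteq\ker f$.
Write $\ker f=K\oplus K'$, where $K$ is indecomposable and the projection $j\colon I\to K$ is non-zero.
The composite $V\twoheadrightarrow I\to K\hookrightarrow V$ is non-zero and not invertible, hence nilpotent.
Its image is $j(I)$, so $j$ is a monomorphism by minimality.

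As $K$ is shorter than $V$, the map $\delta_{K,K}$ is surjective by induction.
Restriction along $j$ intertwines $\delta_{K,K}$ with $\delta_{I,K}$.
It is surjective between their targets, because each $j_i$ splits in the semisimple category $\cC$.
So $\delta_{I,K}$ is surjective too.

Now consider the exact sequence $0\to K\to M\to I\to0$ with $M=V/K'$.
Splitting it at each vertex, we may write
\[
M_i=K_i\oplus I_i,\qquad M_\alpha=\begin{pmatrix}K_\alpha&c_\alpha\\0&I_\alpha\end{pmatrix}.
\]
Choose $u$ with $\delta_{I,K}(u)=(c_\alpha)_\alpha$.
Then the maps $(\id,-u_i)\colon M_i\to K_i$ form a morphism $M\to K$, and the composite $V\to M\to K$ is the identity on $K$.
So $K$ is a non-zero proper direct summand of $V$, a contradiction.
\end{proof}

\subsection{The classification}
Put $\Omega=\{x\in L\mid q(x)=1\}$, and let $\Omega_+$ be its set of positive elements.

\begin{theorem}\label{thm:classification}
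A Coxeter quiver $Q$ is of finite type if and only if $\Gamma$ is a disjoint union of Coxeter--Dynkin diagrams.
In that case $\udim$ is a bijection from the isomorphism classes of indecomposables to $\Omega_+$.
\end{theorem}

\begin{proof}
Suppose that $Q$ is of finite type.
By Lemma \ref{lem:tits}, for each positive $x$ there is a non-zero $V$ with $q(x)=\dim\End(V)>0$.
By Lemma \ref{lem:forms}, the graph $\Gamma$ is as stated.

Conversely, suppose that $\Gamma$ is as stated.
Then $q$ is positive definite by Lemma \ref{lem:forms}, so $\Omega$ is finite.
By Lemma \ref{lem:ringel}, every indecomposable $V$ satisfies $\dim\End(V)=1=q(\udim V)$.
By Lemma \ref{lem:tits}, the map $\udim$ is therefore an injection from the isomorphism classes of indecomposables to $\Omega_+$, and $Q$ is of finite type.
Now Lemma \ref{lem:tits} also gives, for each $x\in\Omega_+$, a representation with dimension vector $x$ and a one-dimensional endomorphism ring.
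Such a representation is indecomposable.
\end{proof}

\section{Positive roots and indecomposables}\label{sec:roots}
Throughout this section, $\Gamma$ is a disjoint union of Coxeter--Dynkin diagrams.
Thus $p$ and $q$ are positive definite.

\subsection{Root system over the fusion ring}
\begin{definition}
Let $B$ be the symmetric $R$-bilinear form on $L$ given by
\[
B(x,y)=2\sum_i x_iy_i-\sum_\alpha\Pi_\alpha\,(x_{s\alpha}y_{t\alpha}+x_{t\alpha}y_{s\alpha}).
\]
Let $W$ be the group generated by the $R$-linear involutions $\sigma_i(x)=x-B(e_i,x)e_i$.
A \emph{root} is a vector $w(e_i)$ with $w\in W$ and $i\in Q_0$.
An \emph{extended root} is a vector $A\,w(e_i)$ with $A\in\Irr(\cC)$.
The sets of positive roots and of positive extended roots are denoted by $\Phi_+$ and $\Phi_+^{ext}$.
\end{definition}

Both of our quadratic forms can be read off from $B$.
Writing $d(x)=(d(x_i))_{i\in Q_0}$, we have
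\begin{equation}\label{eq:twoforms}
2q(x)=\ip{B(x,x)}{\one},\qquad 2p(d(x))=d(B(x,x)).
\end{equation}
Define the \emph{height} of $x\in L$ by $h(x)=\sum_i d(x_i)$.
It is positive on positive vectors, and $h(ax)=d(a)h(x)$ for $a\in R$.

\begin{lemma}\label{lem:roots}
The set $\Omega$ is stable under $W$, and each of its elements is positive or negative.
Moreover $\Omega_+=\Phi_+^{ext}$, and each element of this set has the form $A\,w(e_i)$ with $A$ simple and $w(e_i)\in\Phi_+$.
\end{lemma}

\begin{proof}
Since $B(e_i,e_i)=2$, each $\sigma_i$ preserves $B$, and hence preserves $q$ by \eqref{eq:twoforms}.
As $q(Ae_i)=1$, all extended roots lie in $\Omega$.
If $x^+$ and $x^-$ are both non-zero, then $q(x)\geq2$ by \eqref{eq:sign}.
So the elements of $\Omega$ are positive or negative.

Let $x\in\Omega_+$.
Among the positive vectors in the finite orbit $Wx$, choose $y$ of least height.
By \eqref{eq:twoforms},
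\[
0<2p(d(y))=\sum_i d(y_i)\,d(B(e_i,y)),
\]
so $d(B(e_i,y))>0$ for some $i$.
Then $h(\sigma_iy)<h(y)$, so $\sigma_iy$ is negative.
But $\sigma_iy$ agrees with $y$ away from $i$, which forces $y=y_ie_i$.
Now $\ip{y_i}{y_i}=q(y)=1$ shows that $y_i$ is a simple object $A$.
Thus $x=w(Ae_i)=A\,w(e_i)$ for some $w\in W$.
Finally, $w(e_i)\in\Omega$ has height $h(x)/d(A)>0$, so it is positive.
\end{proof}

\subsection{Tensoring with a simple object}
The next lemma says that no cancellation can occur among the summands of $V\otimes A$.

\begin{lemma}\label{lem:average}
Let $\lambda\colon L\to\bbR$ be an additive map with $\lambda(ax)=d(a)\lambda(x)$ for all $a\in R$ and $x\in L$.
Let $V$ be an indecomposable representation, let $A\in\Irr(\cC)$, and write $V\otimes A=U_1\oplus\dots\oplus U_r$ with each $U_k$ indecomposable.
Then
\[
\sum_{k=1}^r|\lambda(\udim U_k)|=d(A)\,|\lambda(\udim V)|.
\]
\end{lemma}

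\begin{proof}
For a representation $M$, let $g(M)$ be the sum of $|\lambda(\udim U)|$ over the terms $U$ of a decomposition of $M$ into indecomposables.
By (F2), the function $g$ is well defined and additive on direct sums.
The triangle inequality gives $g(M\otimes A)\geq d(A)g(M)$ for indecomposable $M$, and hence for all $M$.

Let $\varphi\colon R_\bbR\to\bbR$ be the linear map with $\varphi([X])=g(V\otimes X)$ for $X\in\cC$.
Taking $M=V\otimes S$, we get
\[
\varphi(SA)-d(A)\varphi(S)\geq0\qquad\text{for every }S\in\Irr(\cC).
\]
The sum of these numbers, with the positive weights $d(S)$, is $\varphi(\rho A-d(A)\rho)$, which is zero by \eqref{eq:regular}.
So they all vanish.
The case $S=\one$ is the claim.
\end{proof}

\begin{theorem}\label{thm:roots}
The map $\udim$ is a bijection from the isomorphism classes of indecomposable representations of $Q$ to $\Phi_+^{ext}$.
Every indecomposable $V$ is isomorphic to $V'\otimes A$ for some simple $A\in\cC$ and some indecomposable $V'$ with $\udim V'\in\Phi_+$.
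\end{theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:classification} and Lemma \ref{lem:roots}.

For the second, write $\udim V=A\,w(e_i)$ with $w(e_i)\in\Phi_+$, and let $V'$ be the indecomposable with dimension vector $w(e_i)$.
Decompose $V'\otimes A=U_1\oplus\dots\oplus U_r$ into indecomposables and put $y_k=w^{-1}(\udim U_k)$.
Then $y_k\in\Omega$ and $y_1+\dots+y_r=Ae_i$.
Applying Lemma \ref{lem:average} to $V'$ with $\lambda=h\circ w^{-1}$ gives
\[
\sum_k|h(y_k)|=d(A)=\sum_k h(y_k).
\]
So no $y_k$ has negative height, and every $y_k$ is positive by Lemma \ref{lem:roots}.
A basis vector $Ae_i$ is not a sum of two or more positive vectors, so $r=1$.
Thus $V'\otimes A$ is indecomposable.
It has the same dimension vector as $V$, so it is isomorphic to $V$.
\end{proof}

\section{Unfolding}\label{sec:unfold}
Let $Q$ again be an arbitrary Coxeter quiver.
Its \emph{unfolded quiver} $\check Q$ has vertex set $\Irr(\cC)\times Q_0$.
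It has one arrow $(S,s\alpha)\to(T,t\alpha)$ for each $\alpha\in Q_1$ and each pair of simple objects $S,T$ such that $T$ is a summand of $\Pi_\alpha\otimes S$.
The following is Heng's equivalence, with his construction written without choosing decompositions of objects.

\begin{theorem}\label{thm:unfold}
The abelian categories $\rep(Q)$ and $\rep(\check Q)$ are equivalent.
\end{theorem}

\begin{proof}
For $X\in\cC$ and $S\in\Irr(\cC)$, put $X(S)=\Hom(S,X)$.
By semisimplicity, $X\mapsto(X(S))_S$ is an equivalence from $\cC$ to the category of $\Irr(\cC)$-indexed families of finite-dimensional vector spaces, and evaluation $\bigoplus_S X(S)\otimes_\bbC S\to X$ is a natural isomorphism.
This gives an isomorphism
\[
\Hom(\Pi_\alpha\otimes X,Y)\cong\bigoplus_{S,T}\Hom(\Pi_\alpha\otimes S,T)\otimes_\bbC\Hom_\bbC(X(S),Y(T))
\]
that is natural in $X$ and $Y$.
By the fusion rules, $\Hom(\Pi_\alpha\otimes S,T)$ is one-dimensional if $(\alpha,S,T)$ gives an arrow of $\check Q$, and is zero otherwise.
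Fix a basis vector in each of the non-zero spaces.
A choice of morphisms $V_\alpha$ is then the same as a representation of $\check Q$ on the spaces $V_i(S)$.
By naturality, a family $(f_i)$ is a morphism in $\rep(Q)$ exactly when the induced linear maps form a morphism in $\rep(\check Q)$.
The resulting functor is thus fully faithful and essentially surjective.
It is exact, as is every equivalence of abelian categories.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Other fusion categories and module categories}
The classification argument also applies to the (acyclic) fusion quivers of \cite{EH}.
There the $\Pi_\alpha$ are objects of an arbitrary fusion category $\cC$, and the $V_i$ lie in a non-zero finite semisimple $\cC$-module category $\cM$.
Define $q$ on $K_0(\cM)^{Q_0}$ and $p$ on $\bbR^{Q_0}$ by the same formulas.
Lemmas \ref{lem:tits} and \ref{lem:ringel} hold unchanged, since they use only that the category containing the $V_i$ is finite semisimple and that $\Pi_\alpha\otimes-$ is a linear functor.

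The equivalence of (ii), (iii) and (iv) in Lemma \ref{lem:forms} needs only a vector with positive coordinates that is an eigenvector, with eigenvalue $d(\Pi_\alpha)$, of the matrix of each $\Pi_\alpha$ and of its transpose.
The transpose is the matrix of the dual $\Pi_\alpha^*$.
In any fusion ring \eqref{eq:regular} holds and $d(\Pi_\alpha^*)=d(\Pi_\alpha)$ \cite[\S3.3]{EGNO}, so $\rho\cdot\sum_{M\in\Irr(\cM)}[M]$ is such a vector.
Hence a fusion quiver is of finite type if and only if $p$ is positive definite, whatever $\cM$ is.
This is the classification of \cite{EH}, expressed through the quadratic form.

\subsection{The factorisation need not be unique}
Theorem \ref{thm:B} does not assert that the pair $(V',A)$ is unique, and in general it is not.
For a single arrow $1\to2$ with label $4$, the relations $\Pi_1^2=\one+\Pi_2$ and $\Pi_1\Pi_2=\Pi_1$ give $\sigma_2\sigma_1\sigma_2(e_1)=\Pi_2e_1$.
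So the indecomposable with dimension vector $\Pi_2e_1$ arises both with $A=\one$ and with $A=\Pi_2$.

\end{document}
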